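\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}

\title{The odd orders of non-solvable Bol loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Odd Order Theorem is known to fail for Bol loops. We determine, by an
explicit arithmetic condition, all odd integers $n$ for which it fails at order
$n$. This gives the exact form of Burnside's $p^aq^b$-theorem for Bol loops of
odd order, new families of simple Bol loops, and a proof that $1053$ is the least
odd order of a nonassociative simple Bol loop.
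\end{abstract}

\section{Preliminaries}

All loops and groups are finite. A \emph{Bol loop} is a loop satisfying
$x(y(xz))=(x(yx))z$; its left translations are written $L_x$. By $Q'$ we denote
the least normal subloop of $Q$ whose factor loop is an Abelian group. We call
$Q$ \emph{perfect} if $Q'=Q$, and \emph{solvable} if the series
$Q\geq Q'\geq Q''\geq\cdots$ reaches $1$. The last term of this series is
perfect, and its order divides $|Q|$.

G.~Glauberman \cite{Gl1,Gl2} proved that Bruck loops and Moufang loops of odd
order are solvable. T.~Foguel, M.~Kinyon and J.~D.~Phillips \cite{FKP} asked
whether this extends to Bol loops. G.~P.~Nagy \cite{Nagy} answered in the
negative with a loop of order $1053=3^4\cdot13$, built from an exact
factorization of a group. On the positive side, Bol loops of odd prime power
order are solvable (also due to Nagy, see \cite[Section 1]{FK}), and Bol loops of
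order $pq$ are studied in \cite{KNV}. We decide the question for every odd order.

For distinct primes $u,v$, let $o(u,v)$ be the multiplicative order of $u$ modulo
$v$. Put
\[ d(p,s,r)=\lcm(r,o(p,s)). \]

\begin{definition}
Let $p,r$ be odd primes. A \emph{link from $p$ to $r$} is an integer of one of
the forms
\begin{enumerate}
\item[(I)] $p^{1+d(p,s,r)}\,s^{o(s,r)}$, where $s$ is an odd prime different from
$p$ and $r$, and $r=p$ is allowed;
\item[(II)] $p^{1+2\,o(p,r)}$, where $r\neq p$.
\end{enumerate}
A \emph{critical number} is a product $m_1\cdots m_k$, $k\geq1$, where $m_i$ is a
link from $p_i$ to $p_{i+1}$ and $p_{k+1}=p_1$.
\end{definition}

Our main result, Theorem \ref{th:main}, is that \emph{a non-solvable Bol loop of
odd order $n$ exists if and only if some critical number divides $n$.} It does
not classify the loops themselves, and we do not treat even orders. The proof
uses the Feit--Thompson theorem \cite{FT} and the $Z^*$-theorem \cite{Gl3}, but
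not the classification of finite simple groups. Standard facts on solvable groups
and coprime action, as in \cite{Gor}, are used freely.

\section{Bol loops of odd order as sections in groups}

Let $G$ be a group of odd order with an automorphism $\sigma$, $\sigma^2=1$, and
put $\hat G=G\rtimes\langle\sigma\rangle$. For a $\sigma$-invariant section $A$
of $G$, we write $A^+$ for the fixed and $A^-$ for the inverted elements. Then
$|A|=|A^+||A^-|$, inverted elements lift from factor groups, and $|A^-|$ is
multiplicative along $\sigma$-invariant normal series. The involutions of
$\hat G$ are the elements $\sigma x$, $x\in G^-$, and they are all conjugate.
Moreover, $[G,\sigma]=\langle G^-\rangle$. We often use the following remark.
\begin{enumerate}
\item[($*$)] If $G=[G,\sigma]$, and $\hat G$ acts on a group so that the action
of $\sigma$ commutes with that of $G$, then $G$ acts trivially.
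\end{enumerate}

\begin{definition}
Let $G\neq1$ and $H\leq G$. We call $(G,\sigma,H)$ a \emph{perfect triple of
order $n$} if
\begin{enumerate}
\item[(P1)] $G=[G,\sigma]=G'H$,
\item[(P2)] $|G:H|=|G^-|=n$,
\item[(P3)] no involution of $\hat G$ inverts a nontrivial element of $H$.
\end{enumerate}
\end{definition}

The first lemma is essentially known, cf.\ \cite[Theorem 14]{Gl2}, \cite{FKP}
and \cite{Asch}.

\begin{lemma} \label{lm:triple}
For odd $n>1$, there is a perfect Bol loop of order $n$ if and only if there is a
perfect triple of order $n$.
\end{lemma}
\proof By \cite[Lemma 2.1]{Nagy}, a loop is perfect precisely when the derived
subgroup of its left multiplication group is transitive.

Take a perfect triple. For $x,y\in G^-$, the involution $\sigma x$ inverts
$x^{-1}y$. By (P2) and (P3), $G^-$ is a left transversal to every conjugate of
$H$. Also $xyx\in G^-$. Hence $(G,H,G^-)$ is a Bol loop folder
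\cite[Section 2]{Nagy}. The left multiplication group of its loop is induced by
$G$ on $G/H$, so the loop is perfect by (P1).

Conversely, let $Q$ be a perfect Bol loop of order $n$. Let $\tau_x$ be the
involution on $Q\times\{1,2\}$ which interchanges $(y,1)$ and $(xy,2)$. By the
Bol identity, the set of all $\tau_x$ is closed under conjugation. Every
nontrivial power of $\tau_x\tau_y$ is a product of two distinct members of this
set, so it has no fixed point. Thus $\tau_x\tau_y$ has order dividing $n$. By the
$Z^*$-theorem, the group $G$ generated by these products has odd order. Put
$\sigma=\tau_1$ and let $H$ be the stabilizer of $(1,1)$ in $G$. The $\tau_x$ are
all the involutions of $\hat G$, which gives (P2) and (P3). As $\sigma\tau_x$
acts on $Q\times\{1\}$ as $L_x$, we also have (P1). \qed

\medskip
Let $(G,\sigma,H)$ be a perfect triple of order $n=\prod p^{a_p}$. The group $G$
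is solvable, $G=G^-H$, and $H$ covers every nilpotent factor group of $G$. We fix
a $\sigma$-invariant Sylow basis of $G$. After replacing $H$ by a conjugate, it
intersects $H$ in a Sylow basis of $H$.

By a \emph{chief factor} we mean a chief factor $V$ of $\hat G$ inside $G$. Its
\emph{automizer} is $G/C_G(V)$, and $V$ is \emph{central} if this group is
trivial. A \emph{top prime} is a prime dividing $|G:G'|$. For a prime $p$ we put
\[ G^*=G/O_{p'}(G),\qquad P=O_p(G^*),\qquad X_p=G^*/P, \]
and write $H^*$ for the image of $H$ in $G^*$. Take a chief series through
$O_{p'}(G)$ and $O_{p',p}(G)$. For a $p$-factor $V=N_1/N_2$ of it, let
$V_H=(N_1\cap H)N_2/N_2$. Summing over these factors, define
\[ \fm=\bigoplus V,\qquad \ft=\bigoplus V/V_H. \]
Then $\fm$ is a faithful $X_p$-module, $\ft$ is a module for the image of $H$ in
$X_p$, and $\dim\fm^-=\dim\ft=a_p$. Since $\sigma$ inverts $G/G'$, for a top
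prime $p$ we have
\begin{equation} \label{eq:top}
\sum_{V\text{ noncentral}}\dim V^-\leq a_p-1.
\end{equation}

\begin{lemma} \label{lm:basic}
\begin{enumerate}
\item[(i)] No involution of $G^*\langle\sigma\rangle$ inverts a nontrivial
$p$-element of $H^*$. Hence, if an involution $\tau$ normalizes a $p$-subgroup
$A\leq G^*$, the elements of $A$ inverted by $\tau$ lie in distinct cosets of
$A\cap H^*$.
\item[(ii)] If a $p'$-subgroup $Y\leq H^*$ acts trivially on $\ft$, then
$[P,Y]\leq H^*$.
\item[(iii)] If $p$ is a top prime, every $p'$-subgroup of $H$ fixes a nonzero
vector of $\ft$.
\end{enumerate}
\end{lemma}
\proof (i) Such an element would lift both to a $p$-element of $H$ and to a
$p$-element inverted by an involution. The two lifts generate conjugate subgroups
by Sylow's theorem, contradicting (P3).

(ii) Counting fixed points along the chief series gives $P=C_P(Y)(P\cap H^*)$.
Therefore $[P,Y]=[P\cap H^*,Y]$.

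(iii) Let $K$ be the Hall $p'$-subgroup of $G$ given by the Sylow basis, put
$L=K\cap H$, and suppose $C_\ft(L)=0$. We claim that every coset $gH$ whose
stabilizer in $K$ has order $|L|$ lies in the $K$-orbit of $H$. We use induction
along the chief series. If $N$ is its last nontrivial term, we may thus assume
$g\in N$. If $N$ is a $p'$-group, then $g\in K$. Otherwise, the stabilizer lies
in $K\cap NH=L$. So $L$ fixes the image of $g$ in $N/(N\cap H)$, and $g\in H$.
This proves the claim.

By the Frattini argument, $G=O^p(G)N_G(K)$. Hence $N_G(K)$ contains a $p$-element
$x\neq1$ inverted by $\sigma$. By the claim, $x$ preserves the $K$-orbit of $H$.
The length of this orbit is prime to $p$, so $x$ lies in a conjugate of $H$. This
contradicts (P3). \qed

\section{Construction of perfect Bol loops using cycles of primes}

We attach a group to each link and glue these groups around the cycle. The first
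kind of group is modelled on \cite[Example IV]{Nagy}. Gluing several primes
cyclically is also a known way to obtain simple braces, cf.\ \cite{BCJO}.

\begin{definition}
A \emph{block from $p$ to $r$} consists of a group $G=[G,\sigma]$ of odd order, a
subgroup $H$ of order $r|G^+|$, and homomorphisms $\theta:G\to\Z_r$ and
$\lambda:H\to\Z_p$, such that
\begin{enumerate}
\item[(B1)] $\ker\theta=G'$, and $(\theta,\lambda)$ maps $H$ onto
$\Z_r\times\Z_p$;
\item[(B2)] if an involution of $\hat G$ inverts $h\in H$, then $\lambda(h)=0$,
and either $h=1$ or $\theta(h)\neq0$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{lm:blocks}
For each link $m$ from $p$ to $r$, there is a block from $p$ to $r$ with
$|G^-|=mr/p$.
\end{lemma}
\proof \emph{Type (I).} Let $F$ be the field of order $s^{o(s,r)}$ and
$\zeta\in F^\times$ of order $r$. The subgroup
$\Omega=\langle\zeta,p\rangle\leq F^\times$ has order $d=d(p,s,r)$. The maps
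$\phi:\Omega\to\overline\F_p$ with $\phi(p\omega)=\phi(\omega)^p$ form an
$\F_p$-space $V$ of dimension $d$. Fix $\xi\in\overline\F_p$ of order $s$. Let
$U=(F,+)$ and an element $t$ of order $r$ act on $V$ by
\[ (u\phi)(\omega)=\xi^{\Tr(u\omega)}\phi(\omega),\qquad
(t\phi)(\omega)=\phi(\zeta\omega). \]
We obtain a group $X=V\rtimes(U\rtimes\langle t\rangle)$ with $[V,U]=V$ and
$[U,t]=U$. The map $\ell(\phi)=\sum_\omega\phi(\omega)$ is a nonzero
$t$-invariant linear form $V\to\F_p$. Put
\[ G=\{(x,y)\in X\times X\mid xy\in X'\},\qquad
H=\{(vt^k,ut^{-k})\mid v\in V,\ u\in U,\ k\in\Z_r\}, \]
and let $\sigma$ interchange the coordinates. Then $G=[G,\sigma]$,
$G'=X'\times X'$, $|G^-|=|X|$ and $|G^+|=|X'|$. Let $\theta(x,y)$ be the exponent
of $t$ in $x$, and let $\lambda(vt^k,ut^{-k})=\ell(v)$. Clearly (B1) holds.

If an involution inverts $(vt^k,ut^{-k})$, then $vt^k$ is conjugate in $X$ to
$(ut^{-k})^{-1}\in U\langle t\rangle$. Hence $vt^k$ is $V$-conjugate to $t^k$.
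Thus $v\in[V,t^k]\leq\ker\ell$, and for $k=0$ both coordinates are trivial.

\emph{Type (II).} Let $F$ be the field of order $p^f$, where $f=o(p,r)$, and let
$\zeta\in F^\times$ have order $r$. On $W=F^2$ take the alternating form
$\beta(v,w)=\Tr\det(v,w)$. Make $E=W\times W\times\F_p$ a group by
\[ (v,v',z)(w,w',z')=(v+w,\ v'+w',\ z+z'+\beta(v,w')+\beta(v',w)). \]
Its derived subgroup is $Z=0\times0\times\F_p$. The maps
\[ t:(v,v',z)\mapsto(\zeta v,\zeta^{-1}v',z),\qquad
\sigma:(v,v',z)\mapsto(v',v,z) \]
are automorphisms, and $\sigma$ inverts $t$. Put $G=E\rtimes\langle t\rangle$. As
$[E,t]=E$, we have $G=[G,\sigma]$ and $G'=E$. Moreover, $|G^+|=p^{2f+1}$ and
$|G^-|=p^{2f}r$. Let $H=Z\times(W\times0\times0)\langle t\rangle$. Let $\theta$
be the exponent of $t$, and $\lambda$ the projection of $H$ to $Z$. Again (B1)
holds.

All involutions centralize $Z$ and interchange the two summands of
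$E/Z=W\oplus W$. So they invert no nontrivial element of $H\cap E$. If
$h\in H\setminus E$ is inverted, then so is its $p$-part $\lambda(h)\in Z$, which
is therefore trivial. \qed

\begin{proposition} \label{pr:constr}
Every critical number is the order of a perfect Bol loop.
\end{proposition}
\proof Take blocks $(G_i,H_i,\theta_i,\lambda_i)$ for the links $m_1,\dots,m_k$,
with indices modulo $k$. Put
\[ G=\prod_iG_i,\qquad
H=\Big\{(h_i)\in\prod_iH_i \;\Big|\; \lambda_i(h_i)=\theta_{i-1}(h_{i-1})
\text{ for all }i\Big\}. \]
By (B1), $G=G'H$ and $|H|=\prod|H_i|/\prod p_i=|G^+|$. Also
$|G^-|=m_1\cdots m_k$. If an involution inverts $(h_i)\in H$, then all
$\lambda_i(h_i)$ vanish by (B2). Then all $\theta_i(h_i)$ vanish, and all $h_i$
are trivial. So $(G,\sigma,H)$ is a perfect triple. \qed

\section{Small representations of groups of odd order}

In this section all primes are odd. We call a group \emph{small} if it is Abelian
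and generated by at most two elements.

\begin{lemma} \label{lm:easy}
Let $R$ be an $r$-group, $p\neq r$, $f=o(p,r)$, and $M$ a faithful
$\F_pR$-module.
\begin{enumerate}
\item[(i)] A nontrivial irreducible $\F_pR$-module has dimension $fr^j$, and $R$
induces a cyclic group on it if $j=0$. In particular, $R$ is small if
$\dim[M,R]<3f$.
\item[(ii)] $R$ can be generated by at most $\dim[M,R]/f$ elements.
\item[(iii)] If a linear involution $\sigma$ of $M$ inverts $x\in R$, then
$\dim[M,x]=2\dim[M,x]^-$.
\end{enumerate}
\end{lemma}
\proof For (i), the dimension is $\chi(1)|\F_p(\chi):\F_p|$, where $\chi$ is an
absolutely irreducible constituent. Choosing one nontrivial constituent of $M$
from each Galois orbit gives a faithful character of degree at most
$\dim[M,R]/f$. By I.~M.~Isaacs \cite[Theorem A]{Is1}, an $r$-group of odd order
with a faithful character of degree $k$ is generated by $k$ elements. This proves
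(ii). In (iii), the map $x-x^{-1}$ is invertible on $[M,x]$ and anticommutes with
$\sigma$. \qed

\begin{lemma} \label{lm:third}
Let $G=[G,\sigma]$ have odd order, and let $V$ be an irreducible
$\F_p\hat G$-module on which $G$ acts nontrivially. Then $\dim V\leq3\dim V^-$.
\end{lemma}
\proof We may assume that $G$ is faithful and, after extending scalars, that $V$
is absolutely irreducible. By ($*$), $\sigma$ does not centralize the Fitting
subgroup of $G$. Let $F$ be a Sylow $s$-subgroup of the latter which $\sigma$
does not centralize. Then $s\neq p$. Consider the homogeneous components of $V$
as an $F$-module. If $\sigma$ fixes none of them, then $\dim V=2\dim V^-$.

Otherwise, let $T$ be the stabilizer in $G$ of a fixed component. There are
$|G:T|$ components, and $|G^+:T^+|$ of them are fixed. The quotient of these
numbers is $|G^-|/|T^-|$, an odd integer, as one sees from a chief series. If
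$T\neq G$, it is at least $3$. Then two thirds or more of the components are
interchanged in pairs, and we are done.

If $T=G$, then $V$ is a sum of extensions to $F\langle\sigma\rangle$ of one
faithful irreducible character $\chi$ of $F$. On $\sigma$, these take the values
$\pm\chi^*(1)$, where $\chi^*$ is the Glauberman correspondent of $\chi$, an
irreducible character of $F^+$ \cite[Theorem 13.6]{Is2}. Since $\sigma$ does not
act as a scalar, $\chi^*(1)<\chi(1)$. Both are powers of $s$, so
$\chi^*(1)\leq\chi(1)/3$, and the bound follows. \qed

\begin{lemma} \label{lm:dim}
Let $s\neq p,r$, $e=o(p,s)$ and $d=d(p,s,r)$. Let the $r$-group $B$ act on the
$s$-group $U=[U,B]\neq1$. Let $M=[M,U]$ be an $\F_p[U\rtimes B]$-module which is
faithful for $U$.
\begin{enumerate}
\item[(i)] $\dim M\geq d$. If $r\nmid e$, then $\dim M=d$ or
$\dim M\geq(2r-1)e$.
\item[(ii)] If $\dim M<3d$, then $B/C_B(U)$ is small.
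\item[(iii)] If $\dim M<2d$, then $B/C_B(U)$ is cyclic, and $C_M(Z)=0$ for every
$B$-invariant $Z\leq U$ with $[Z,B]\neq1$.
\end{enumerate}
\end{lemma}
\proof The absolutely irreducible $U$-constituents of $M$ are permuted by $B$ and
by the Frobenius map $\varphi$, and the two actions commute. The orbits of
$\varphi$ have lengths $es^j$. Let $\Omega$ be an orbit of
$B\times\langle\varphi\rangle$, let $\chi\in\Omega$, and put $m=|\Omega|\chi(1)$.
Let $\bar U$ be $U$ modulo the common kernel of the members of $\Omega$. We show
that, if $m<3d$, one of the following holds.
\begin{enumerate}
\item[(a)] $m=d$, $\chi$ is linear, and $B$ induces a cyclic group on $\bar U$.
\item[(b)] $r\nmid e$, $m=(2r-1)e$, and $B$ induces a cyclic group on $\bar U$,
trivial on $Z(\bar U)$ and irreducible on $\bar U/Z(\bar U)\neq1$.
\item[(c)] $r\nmid e$, $m=(2r+1)e$, and $B$ induces a small group on $\bar U$.
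\end{enumerate}
Since $\dim M$ is a sum of such numbers $m$, this gives (i) and (ii). In (iii)
there is a single orbit, of type (a) or (b). In case (a), the members of $\Omega$
which are trivial on $Z$ form a proper invariant subset, so there are none. In
case (b), $Z$ covers $U/Z(U)$ and so contains $U'$, which fixes no nonzero
vector.

Suppose $B$ moves $\chi$. Then $m$ is an odd multiple of $d$, and so is
$|\Omega|$. Thus $m=|\Omega|=d$. If $r\mid e$, then $\varphi$ is a single cycle
on $\Omega$, and $B$ acts by its powers. If $r\nmid e$, the $B$-orbits have
length $r$ and are permuted transitively by $\varphi$. Either way (a) holds.

Suppose $B$ fixes $\chi$. As $U=[U,B]$, we have $\chi(1)=s^k>1$, and $B$ has no
nontrivial fixed points on any factor group of $\bar U/\Phi(\bar U)$. From
$s^ke\leq m<3d$ we get $r\nmid e$ and $s^k<3r$. Note that an odd number greater
than $1$ and congruent to $1$ modulo $r$ is at least $2r+1$.

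Assume first that $\bar U$ has a noncentral characteristic Abelian subgroup $A$.
Then $B$ fixes some constituent of $\chi_A$, with inertia group $I<\bar U$. We
have
\[ 2r+1\leq|\bar U:I\Phi(\bar U)|\leq|\bar U:I|\leq s^k<3r, \]
and the first index is congruent to $1$ modulo $r$. So all three powers of $s$
equal $2r+1$. Thus $I$ is normal, and $\chi$ is induced from a $B$-invariant
linear character of $I$, whose conjugates separate the elements of $I$. An
element of $B$ centralizing $\bar U/I$ fixes all these conjugates, so it
centralizes $I$ and $\bar U$. As $\bar U/I$ has dimension $o(s,r)$,
Lemma \ref{lm:easy}(i) gives (c).

Otherwise, every characteristic Abelian subgroup of $\bar U$ is central, hence
cyclic. By P.~Hall's theorem \cite[Theorem 5.4.9]{Gor}, $\bar U/Z(\bar U)$ is
elementary Abelian of order $s^{2k}$. Since $B$ fixes $\chi$, it centralizes
$Z(\bar U)$. The number $f=o(s,r)$ divides $2k$, and $s^f\geq2r+1>s^{k-1}$. Hence
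$f=2k$ and $s^k=2r-1$, or $f=k$ and $s^k=2r+1$. By Lemma \ref{lm:easy}(i), these
give (b) and (c), respectively. \qed

\begin{lemma} \label{lm:compl}
Let $X=[X,\sigma]$ have odd order and a small Sylow $r$-subgroup. If $r$ divides
$|X:X'|$, then $X$ has a normal $r$-complement.
\end{lemma}
\proof We may assume $O_{r'}(X)=1$. Then the Abelian Sylow $r$-subgroup $R$ is
normal and self-centralizing, and $R=C_R(X)\times[R,X]$. The first factor is
nontrivial by hypothesis, so $[R,X]$ is cyclic. By ($*$), $X$ centralizes
$[R,X]$. Hence $[R,X]=1$ and $X=R$. \qed

\section{The orders of non-solvable Bol loops}

Except in Lemma \ref{lm:nilp}, we work with a perfect triple of order $n$ and use
the notation of Section 2.

\begin{lemma} \label{lm:aux}
Let $r\neq s$ be primes, with $r$ dividing $|X_s:X_s'|$. Then
$\sum\dim V^-\geq o(s,r)$, where $V$ runs over those $s$-factors of a chief
series whose automizers have order divisible by $r$.
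\end{lemma}
\proof Form $G^*,P,\fm,\ft$ for the prime $s$. Let $R\neq1$ be the Sylow
$r$-subgroup of $G^*$ given by the basis. Put $f=o(s,r)$ and suppose that the sum
is less than $f$. By Lemma \ref{lm:third}, $\dim[\fm,R]<3f$, so $R$ is small. By
Lemma \ref{lm:compl}, $R$ maps isomorphically onto a factor group of $G$. Hence
$R\leq H^*$, and $\sigma$ inverts $R$.

Let $N=N_{G^*}(R)$. By the Frattini argument, $N$ covers exactly $C_V(R)$ in each
$s$-factor $V$, and $N\cap H^*$ covers exactly $C_{V_H}(R)$. Thus the $s$-parts
of $|N:N\cap H^*|$ and $|N^-|$ are $|C_\ft(R)|$ and $|C_\fm(R)^-|$. Every Sylow
$s$-subgroup of $N$ is normalized by an $N$-conjugate of $\sigma$. So
Lemma \ref{lm:basic}(i) gives $\dim C_\ft(R)\geq\dim C_\fm(R)^-$, that is,
\[ \dim[\ft,R]\leq\dim[\fm,R]^-<f. \]
Therefore $R$ is trivial on $\ft$, and $[P,R]\leq H^*$. Having no nontrivial
inverted elements, $[P,R]$ is centralized by $\sigma$, and hence by $R$. Then $R$
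centralizes $P$, a contradiction. \qed

\medskip
The next lemma deals with the case where $X_p$ is nilpotent.

\begin{lemma} \label{lm:nilp}
Let $G=P\rtimes X=[G,\sigma]$ have odd order, where $P$ is a $p$-group and $X$ is
a $\sigma$-invariant nilpotent $p'$-group. Let $P_0\leq P$ be $X$-invariant, with
$P=P_0[P,X]\neq[P,X]$, and suppose that $P^-$ is a left transversal to $P_0$ in
$P$. Then $|P^-|>p^{2\,o(p,r)}$ for some prime $r$ dividing $|X|$.
\end{lemma}
\proof We use induction on $|X|$. If $X=1$, then $P_0=P$ and $P^-=1$, which is
impossible. We may assume that $X$ is faithful on $P$. Let $R\neq1$ be a Sylow
$r$-subgroup of $X$, put $f=o(p,r)$ and $D=[P,R]$, and suppose $|P^-|\leq p^{2f}$.
It suffices to prove $|D:D\cap P_0|\leq|D^-|$. Equality then holds, the
hypotheses pass to $G/DR$, and induction applies. Define $\fm$ and $\ft$ with
$P_0X$ in the place of $H$.

We first show that $C=C_P(R)$ satisfies $|C:C\cap P_0|=|C^-|$. Let $c\in C$ and
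$H_1=P_0R$. The cosets $H_1$ and $\sigma cH_1$ in $PR\langle\sigma\rangle$ are
fixed by $R$. They are interchanged by the involution $\sigma x$, where
$x\in P^-\cap cP_0$. By the Frattini argument in the stabilizer of this pair,
they are also interchanged by an involution normalizing $R$. This has the form
$\sigma c_1y$ with $c_1\in C^-$ and $y\in R$. Hence $c\in c_1P_0$, as required.

As $(P/[P,X])^-\neq1$, it follows that
\[ \dim[\ft,R]=\dim[\fm,R]^-<2f. \]
So this dimension is $0$ or $f$, and $R/Y$ is cyclic, where $Y=C_R(\ft)$. Put
$Y_0=Y\cap Y^\sigma$. As in Lemma \ref{lm:basic}(ii), the normal subgroup
$[P,Y_0]$ of $\hat G$ lies in $P_0$. It is centralized by $\sigma$, hence by $G$,
so $Y_0=1$. Thus $R$ is Abelian and inverted by $\sigma$, whence $Y=Y_0=1$.
Therefore $R$ is cyclic, $\dim[\ft,R]=f$, and $\dim[\fm,R]=2f$ by
Lemma \ref{lm:easy}(iii). So $D$ has exactly two nontrivial $R$-composition
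factors, both of dimension $f$, and $A=[P_0,R]$ has exactly one.

No $R\langle\sigma\rangle$-invariant subgroup $B$ with $A\leq B\leq P$ has just
one nontrivial factor. Otherwise $A=[B,R]$ would be $\sigma$-invariant, hence
centralized by $\sigma$ and by $R$. If $Z=\Phi(D)$ had a nontrivial factor, then
$D/Z$ would be irreducible, forcing $A\leq Z$ or $A=D$. Both are excluded. Thus
$R$ centralizes $Z$, and $Z=D'\leq Z(D)$ because $D=[D,R]$. Moreover, $AZ$ is not
$\sigma$-invariant. Hence $D/Z=\bar A\oplus\bar A^\sigma$, where $\bar A=AZ/Z$ is
irreducible.

The bi-additive map $\beta(a,b)=[a,b^\sigma]$ from $\bar A\times\bar A$ to $Z$
satisfies $\beta(a^x,b)=\beta(a,b^x)$ for $x\in R$. Since $\bar A$ is a cyclic
module over the commutative ring $\F_pR$, the map $\beta$ is symmetric. So
$\beta(a,b)^\sigma=\beta(b,a)^{-1}=\beta(a,b)^{-1}$. Consequently
$Z=A'(A')^\sigma[A,A^\sigma]=A'Z^-$, and
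\[ |D:D\cap P_0|\leq|D:A|\leq p^f|Z^-|=|D^-|. \qed \]

A \emph{second-layer factor} is a noncentral chief factor $U=N_1/N_2$ such that
$G/N_1$ is nilpotent. Every prime dividing the order of its automizer is a top
prime and does not divide $|U|$. If $X_p$ is not nilpotent, then there is a
second-layer factor \emph{of $X_p$}, that is, one with $O_{p',p}(G)\leq N_2$.

\begin{proposition} \label{pr:step}
Let $p$ be a top prime such that no link from $p$ to $p$ divides $n$. Let the
$s$-group $U$ be a second-layer factor of $X_p$, and let the prime $r$ divide the
order of its automizer. Then $r\neq p$ and $a_p>2\,o(p,r)$, or $s\neq p$ and
$a_p>d(p,s,r)$.
\end{proposition}
\proof Put $X=X_p$ and $a=a_p$, and let $\bar H$ be the image of $H$ in $X$. Let
$m$ be the total dimension of the noncentral summands of $\fm$. By
\eqref{eq:top} and Lemma \ref{lm:third}, $m\leq3(a-1)$.

\emph{Step 1. The Sylow $p$-subgroups of $X$ are Abelian, and we may assume
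$s\neq p$.} Let $w\neq p$ be a prime. Suppose that a Sylow $p$-subgroup of $X$
induces a group on $O_w(X)$ which is not small. Lemma \ref{lm:dim}(ii) gives
$m\geq3d(p,w,p)$, so $a>d(p,w,p)$. Lemmas \ref{lm:easy}(i) and \ref{lm:third},
applied to the chief factors in $O_w(X)$, give $a_w\geq o(w,p)$. Then a link from
$p$ to $p$ divides $n$, contrary to hypothesis.

So each $X/C_X(O_w(X))$ has small Sylow $p$-subgroups. The kernels $C_X(O_w(X))$
intersect in a $p'$-group, since $O_p(X)=1$. This proves the first assertion.

If $s=p$, then $U$ is isomorphic to a chief factor of some $X/C_X(O_w(X))$. Being
noncentral, it has order $p^2$ by ($*$). Hence $r\mid p^2-1$ and $p\geq5$. By
Lemma \ref{lm:dim}(iii), $m\geq2d(p,w,p)\geq10$. So $a\geq5>2\,o(p,r)$, as
required.

From now on let $s\neq p$, put $d=d(p,s,r)$, and suppose that the conclusion
fails. Then $m<3d$, and $m<6\,o(p,r)$ if $r\neq p$.

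\emph{Step 2. The group $\bar X=X/O_{s',s}(X)$ has a normal $r$-complement, with
Abelian factor group.} Let $S_1$ be a Sylow $s$-subgroup of $O_{s',s}(X)$, and
$B_1$ a Sylow $r$-subgroup of $N_X(S_1)$. A Sylow $r$-subgroup of $\bar X$ is a
factor group of $B_1/C_{B_1}(S_1)$, which is small by Lemma \ref{lm:dim}(ii). The
automizer of $U$ is a nilpotent factor group of $\bar X$, so
Lemma \ref{lm:compl} applies.

Let $S$ and $R$ be the Sylow $s$- and $r$-subgroups of $X$ given by the basis.
Put
\[ J=SR,\qquad N=J\cap O_{s'}(X),\qquad B=N_R(S),\qquad S_0=[S,B]. \]
By Step 2, $N$ is a normal $r$-subgroup of $J$, the subgroup $NS$ is normal in
$J$, and $R/N$ is Abelian and inverted by $\sigma$. Moreover, $R=NB$. The
subgroups $NS_0$ and $S_0R$ are normal in $J$, and the latter is the normal
closure of $R$.

\emph{Step 3. $S_0$ centralizes $N$.} If $r=p$, then $R\leq C_J(N)$ by Step 1,
and the assertion follows. Let $r\neq p$, and suppose that $S_0$ acts
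nontrivially on a $J\langle\sigma\rangle$-chief factor $V$ in $N$. We claim that
$\dim V\geq6$. If not, Lemma \ref{lm:dim}(i) gives $\lcm(r,o(r,s))\leq5$. As $s$
is odd, this forces $o(r,s)=r\in\{3,5\}$. We have $S_0=[S_0,B]$ and
$B=[B,\sigma](B\cap N)$, where $B\cap N$ centralizes $S$. Hence $\sigma$ does not
centralize $S_0/C_{S_0}(V)$, and some $x\in S_0^-$ acts nontrivially on $V$. By
Lemma \ref{lm:easy}, $\dim[V,x]$ is an even multiple of $r$. This proves the
claim.

So a subgroup of $N$ needs at least six generators. Lemma \ref{lm:easy}(ii) gives
$m\geq6\,o(p,r)$, a contradiction. In particular, $S_0$ is normal in $J$.

\emph{Step 4. Some $h\in R\cap\bar H$ does not centralize $S_0\cap\bar H$.} Write
$U=N_1/N_2$ and use tildes for images in $G/N_2$. Then $\tilde G=U\tilde H$, and
$C_U(\tilde R)=1$ since the automizer of $U$ is nilpotent.

Suppose $U\cap\tilde H=1$. Then $\tilde H$ is nilpotent, so it equals
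$N_{\tilde G}(\tilde R)$ and is $\sigma$-invariant. Write $u\in U^+$ as $xy$ with
$x\in\tilde G^-$ and $y\in\tilde H$. We get $x^2=y^\sigma y^{-1}\in\tilde H$, so
$u\in U\cap\tilde H=1$. Thus $\sigma$ inverts $U$, and $U$ is central by ($*$), a
contradiction.

Therefore $R\cap\bar H$ acts nontrivially on $U\cap\tilde H$, and it is not normal
in $J\cap\bar H$. But if Step 4 failed, it would be the unique Sylow $r$-subgroup
of the normal subgroup $S_0R\cap\bar H=(S_0\cap\bar H)(R\cap\bar H)$ of
$J\cap\bar H$.

\emph{Step 5. The final contradiction.} Put $Z=[S_0\cap\bar H,h]\neq1$. If $Z$
acts nontrivially on $\ft$, then $\dim[\ft,Z]\geq d$ by Lemma \ref{lm:dim}(i).
With Lemma \ref{lm:basic}(iii) this gives $a>d$. So $Z$ acts trivially on $\ft$.

Identify $S$ with the corresponding Sylow subgroup of $G^*$. Then $Z\leq H^*$,
and $[P,Z]\leq H^*$ by Lemma \ref{lm:basic}(ii). The coset $hN$ contains an
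element of $B^-$. We lift it to an inverted $r$-element $t\in N_{G^*}(S)$. By
Step 3, $t$ acts on $S_0$ as $h$ does. Put
\[ Y=\langle Z,Z^\sigma\rangle\leq S_0,\qquad E=Y\langle t\rangle. \]
Then $Z=[Z,t]$, $Y=[Y,t]$ and $E=[E,\sigma]$.

We now use the reduction of Hall and Higman \cite{HH}. Let $A\leq P$ be minimal
among the $E\langle\sigma\rangle$-invariant subgroups not centralized by $Y$.
Then $A=[A,Y]$ and $\Phi(A)=C_A(Y)\leq Z(A)$. The module $W=A/\Phi(A)$ is
irreducible, with $C_W(Y)=0$.

Baer's addition $x+y=xy[y,x]^{1/2}$ makes $A$ an Abelian group, on which
automorphisms of $A$ act additively. In it, the additive commutator $A_1$ of $A$
with $Y$ is a $Y\langle\sigma\rangle$-invariant complement to $\Phi(A)$. The
additive commutator of $A_1$ with $Z$ lies in $[A,Z]\leq H^*$. Hence a nonzero
vector of $[W,Z]\cap W^-$ would lift to a nontrivial inverted element of
$P\cap H^*$. By Lemma \ref{lm:basic}(i), $[W,Z]\cap W^-=0$.

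On the other hand, $C_W(Z)\cap W^+\leq C_W(Y)=0$. The two relations give
\[ \dim W^-=\dim C_W(Z),\qquad \dim W^+=\dim[W,Z]. \]
By Lemma \ref{lm:third}, $W^-\neq0$. So $Z$ has nonzero fixed vectors, and
$\dim W\geq2d$ by Lemma \ref{lm:dim}(iii). Also
$\dim W^-=\dim W-\dim[W,Z]$ is a multiple of $e=o(p,s)$.

We claim that $\dim W^-\geq d$. This is clear if $r\mid e$, or if $\dim[W,Z]=d$.
In the remaining case, $\dim W^+\geq(2r-1)e$ by Lemma \ref{lm:dim}(i). Then
Lemma \ref{lm:third} gives $\dim W^-\geq(r-\frac12)e$, so $\dim W^-\geq re=d$.
Finally, $\dim W^-\leq\dim[\fm,Y]^-\leq a-1$ by \eqref{eq:top}. Thus $a>d$, a
contradiction. \qed

\begin{theorem} \label{th:main}
Let $n$ be an odd positive integer. There is a non-solvable Bol loop of order $n$
if and only if $n$ is divisible by a critical number.
\end{theorem}
\proof For sufficiency, take the direct product of a loop from
Proposition \ref{pr:constr} with a cyclic group. For necessity, we may pass to a
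nontrivial perfect subloop, and hence to a perfect triple of order $n$. Suppose
that no critical number divides $n$.

We define a directed graph on the top primes. There is an edge $p\to r$ in each
of the following two cases.
\begin{enumerate}
\item[(II)] $r\neq p$ and $a_p>2\,o(p,r)$.
\item[(I)] There is a second-layer factor $U$, an $s$-group with $s\neq p$, such
that $r$ divides the order of its automizer and $a_p>d(p,s,r)$; and, in addition,
$s\mid p-1$ or $U$ is a factor of $X_p$.
\end{enumerate}
By Lemma \ref{lm:aux}, every edge $p\to r$ yields a link from $p$ to $r$ dividing
$n$. In particular, there is no edge $p\to p$, and $a_p\geq3$ whenever an edge
leaves $p$.

An edge leaves every top prime $p$. If $X_p$ is not nilpotent, this follows from
Proposition \ref{pr:step}. If $X_p$ is nilpotent, then $G^*=P\rtimes X$ with
$X\cong X_p$ and $X\leq H^*$. By (P1), (P2) and Lemma \ref{lm:basic}(i), the
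subgroup $P_0=P\cap H^*$ satisfies the hypotheses of Lemma \ref{lm:nilp}, which
provides an edge of type (II).

Choose a shortest directed cycle $p_1\to\cdots\to p_k\to p_1$, and write
$r_i=p_{i+1}$. The only edge from $p_i$ to a vertex of the cycle goes to $r_i$.
Let $I$ be the set of those $i$ for which this edge is not of type (II). For
$i\in I$, choose $U_i$ and $s_i$ as in (I). Then
\[ d(p_i,s_i,r_i)<a_{p_i}\leq2\,o(p_i,r_i)<2r_i, \]
so $o(p_i,s_i)\in\{1,r_i\}$. We shall prove that the product of the links along
the cycle divides $n$.

First, no $s_i$ is a vertex of the cycle. Otherwise, $o(p_i,s_i)=1$ would give an
edge $p_i\to s_i$ of type (II). Likewise, $o(p_i,s_i)=r_i$ would give
$r_i\mid s_i-1$ and an edge $s_i\to r_i$ of type (II). Either edge shortens the
cycle.

Next, fix a prime $s$ for which $I_s=\{i\in I\mid s_i=s\}$ is nonempty, and
choose $j\in I_s$ with $r_j$ least. Let $i\in I_s\setminus\{j\}$. If
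$s\mid p_i-1$, then $U_j$ provides an edge $p_i\to r_j$, which is impossible.
Hence $o(p_i,s)=r_i$. It follows that $o(s,r_i)=1$, and that $U_i$ is a factor of
$X_{p_i}$. By Proposition \ref{pr:step}, there is an edge from $p_i$ to every
prime dividing the order of the automizer of $U_i$. So $r_i$ is the only vertex
of the cycle dividing this order.

Thus the factors $U_i$, $i\in I_s\setminus\{j\}$, are pairwise non-isomorphic,
and their automizers have order prime to $r_j$. Each has $U_i^-\neq1$ by ($*$).
Applying Lemma \ref{lm:aux} to $s$ and $r_j$, we obtain
\[ a_s\geq o(s,r_j)+|I_s|-1=\sum_{i\in I_s}o(s,r_i). \]
Since the $p_i$ are distinct, the product of the links divides $n$. It is a
critical number, a contradiction. \qed

\section{Some classes of simple Bol loops of odd order}

Call a critical number \emph{minimal} if it has no proper critical divisor. By
Theorem \ref{th:main}, a non-solvable Bol loop of such an order is simple.
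Indeed, a nontrivial proper normal subloop and its factor loop would both be
solvable. Hence Proposition \ref{pr:constr} gives a simple Bol loop for every
minimal critical number. None of these loops is Moufang, by \cite{Gl2}.

\medskip\noindent\textbf{Example I:} Let $p,q$ be distinct odd primes, and put
$e=o(p,q)$, $f=o(q,p)$. Only four links involve no other prime. Hence
\emph{a non-solvable Bol loop of order $p^aq^b$ exists if and only if $p^aq^b$ is
divisible by one of}
\[ p^{1+\lcm(p,e)}q^{f},\qquad p^{e}q^{1+\lcm(q,f)},\qquad p^{1+2e}q^{1+2f}. \]
In particular, Burnside's theorem fails for every pair of odd primes. For
$\{p,q\}=\{3,5\}$, we obtain simple Bol loops of orders $3^{13}5^2$, $3^45^{11}$
and $3^95^5$. The last one is built from two blocks of type (II), and its left
multiplication group is metanilpotent.

\medskip\noindent\textbf{Example II:} Let $p$ be the least prime in a cycle of
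links, and consider a link from $p$ to $r\geq p$. If it has type (I), then
$p^{p+1}$ divides it. If it has type (II), then $r\nmid p^2-1$, so $p^7$ divides
it. Therefore \emph{a Bol loop of odd order is solvable unless its order is
divisible by $3^4$, by $5^6$, or by the seventh power of a prime.} In particular,
the Odd Order Theorem holds for fourth-power-free orders.

\medskip\noindent\textbf{Example III:} By Example II, a critical number not
exceeding $1053$ contains a link of type (I) from $3$, with $s\leq13$. For
$s=5,7,11$ we have $o(3,s)=4,6,5$, and then the link exceeds $1053$. The choice
$s=13$, $r=3$ gives $3^4\cdot13$. Hence \emph{every Bol loop of odd order less
than $1053$ is solvable.} So the loop of \cite[Example IV]{Nagy} has the least
possible odd order. It also follows that this loop is simple, which was checked
by computer in \cite{Nagy}.

\medskip\noindent\textbf{Example IV:} The number $11^4\cdot5^2$ is a link of type
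(I) from $11$ to $3$, and $3^{11}$ is a link of type (II) from $3$ to $11$. No
other link divides their product. Thus there is a simple Bol loop of order
$3^{11}\cdot5^2\cdot11^4$, although all Bol loops whose order properly divides
this number are solvable. So the criterion does not reduce to pairs of primes.

\begin{thebibliography}{99}

\bibitem{Asch} M.~Aschbacher, On Bol loops of exponent 2, \emph{J. Algebra} 288
(2005), 99--136.

\bibitem{BCJO} D.~Bachiller, F.~Ced\'o, E.~Jespers and J.~Okni\'nski, Iterated
matched products of finite braces and simplicity; new solutions of the
Yang--Baxter equation, arXiv:1610.00477.

\bibitem{FT} W.~Feit and J.~G.~Thompson, Solvability of groups of odd order,
\emph{Pacific J. Math.} 13 (1963), 775--1029.

\bibitem{FK} T.~Foguel and M.~Kinyon, Uniquely 2-divisible Bol loops,
arXiv:0910.2429.

\bibitem{FKP} T.~Foguel, M.~K.~Kinyon and J.~D.~Phillips, On twisted subgroups
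and Bol loops of odd order, \emph{Rocky Mountain J. Math.} 36 (2006), 183--212.

\bibitem{Gl1} G.~Glauberman, On loops of odd order, \emph{J. Algebra} 1 (1964),
374--396.

\bibitem{Gl2} G.~Glauberman, On loops of odd order II, \emph{J. Algebra} 8
(1968), 393--414.

\bibitem{Gl3} G.~Glauberman, Central elements in core-free groups,
\emph{J. Algebra} 4 (1966), 403--420.

\bibitem{Gor} D.~Gorenstein, \emph{Finite Groups}, Harper \& Row, New York, 1968.

\bibitem{HH} P.~Hall and G.~Higman, On the $p$-length of $p$-soluble groups and
reduction theorems for Burnside's problem, \emph{Proc. London Math. Soc.} (3) 6
(1956), 1--42.

\bibitem{Is1} I.~M.~Isaacs, The number of generators of a linear $p$-group,
\emph{Canad. J. Math.} 24 (1972), 851--858.

\bibitem{Is2} I.~M.~Isaacs, \emph{Character Theory of Finite Groups}, Academic
Press, New York, 1976.

\bibitem{KNV} M.~Kinyon, G.~P.~Nagy and P.~Vojt\v{e}chovsk\'y, Bol loops and
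Bruck loops of order $pq$, arXiv:1611.05785.

\bibitem{Nagy} G.~P.~Nagy, A class of simple proper Bol loops,
\emph{Manuscripta Math.} 127 (2008), 81--88; arXiv:math/0703919.

\end{thebibliography}

\end{document}
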